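# The sharp correction to the Schrijver–Gurvits permanent inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gurvits proved that $\operatorname{per}P\ge e^{CW(P,Q)}$ for every nonnegative $P$ and doubly stochastic $Q$, where $CW$ is the Bethe functional. We strengthen this inequality by an explicit factor, valid for all $P$ and $Q$. When the entries of $Q$ are at most $\beta<1/2$, we gain a factor $c_\beta\sqrt{n/\log n}$. Both this order and the threshold $1/2$ are best possible. As a consequence, for each fixed $k\ge3$, the minimum number of perfect matchings in a $k$-regular bipartite graph on $n+n$ vertices is
$$\Theta_k\left(\sqrt{\frac n{\log n}}\,\Big(\frac{(k-1)^{k-1}}{k^{k-2}}\Big)^{n}\right).$$

## 1. Introduction

Let $\Omega_n$ be the set of doubly stochastic $n\times n$ matrices. For $P\ge0$ and $Q\in\Omega_n$, with $0\log0=0$, put
$$B(Q)=\sum_{i,j}\big[-Q_{ij}\log Q_{ij}+(1-Q_{ij})\log(1-Q_{ij})\big],\qquad CW(P,Q)=B(Q)+\sum_{i,j}Q_{ij}\log P_{ij}.$$
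The main theorem of Gurvits [G11], stated by Vontobel and derived from an inequality of Schrijver [S], is
$$\operatorname{per}P\ge e^{CW(P,Q)}.\tag{1}$$

### Previous results

Let $\Lambda(k,n)$ be the set of nonnegative integer $n\times n$ matrices with all line sums $k$, and let $\sigma_k=(k-1)^{k-1}/k^{k-2}$. Inequality (1) contains Schrijver's bound $\operatorname{per}A\ge\sigma_k^n$ on $\Lambda(k,n)$. For fixed $k\ge3$, the best bounds known to me are, up to constant factors,
$$k!\,\sigma_k^{n-k}\ \le\ \min_{A\in\Lambda(k,n)}\operatorname{per}A\ \le\ k^{2n}\Big/\binom{kn}{n}=\Theta_k(\sqrt n\,\sigma_k^n).\tag{2}$$
The lower bound is due to Voorhoeve [V] for $k=3$ and to Gurvits [G08] in general. The upper bound is due to Schrijver and Valiant [SV]. The question of improving Schrijver's bound was taken up again in [W].

There are new proofs and extensions of Schrijver's bound and of (1) in [C1, L, AO]. Anari and Rezaei [AR] proved the sharp reverse inequality, with factor $2^{n/2}$, and Dong and Jain [DJ1] refined it in terms of girth.

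The lower bound has been improved in the presence of special structure. Csikvári [C2] treats vertex-transitive graphs with short cycles. Anari [A] and Narang and Perkins [NP] gain from nearly isolated $2\times2$ blocks. To my knowledge, no earlier result gains an unbounded factor for all $k$-regular graphs, for any fixed $k$.

The related algorithmic problem now has deterministic $(1+\varepsilon)^n$ and $e^{o(n)}$ approximations [DJ2, KLM]. This paper concerns the inequality itself and does not improve those algorithms.

### New results

Put $W(Q)=\sum_{i,j}Q_{ij}(1-Q_{ij})(1-2Q_{ij})$. Each row contributes six times its third elementary symmetric polynomial. Thus $W\ge0$, with equality only if every row has at most two nonzero entries.

**Theorem 1.** For all $P\ge0$ and $Q\in\Omega_n$,
$$\operatorname{per}P\ \ge\ \big(1+W(Q)/3\big)^{1/6}\,e^{CW(P,Q)}.$$

**Theorem 2.** For every $\beta<1/2$ there is $c_\beta>0$ with the following property. If $n\ge2$ and at most $\sqrt n$ entries of $Q\in\Omega_n$ exceed $\beta$, then for all $P\ge0$,
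$$\operatorname{per}P\ \ge\ c_\beta\sqrt{n/\log n}\;e^{CW(P,Q)}.$$

**Theorem 3.** For every $k\ge3$ there are $c_k,C_k>0$ such that, for all $n\ge k$,
$$c_k\sqrt{n/\log n}\;\sigma_k^n\ \le\ \min_{A\in\Lambda(k,n)}\operatorname{per}A\ \le\ C_k\sqrt{n/\log n}\;\sigma_k^n .$$
The same holds for the minimum over $0/1$ matrices in $\Lambda(k,n)$.

Theorem 3 improves both sides of (2) and closes the gap up to a constant. Since $e^{CW(A,A/k)}=\sigma_k^n$ for $0/1$ matrices in $\Lambda(k,n)$, it also shows that the order in Theorem 2 is optimal for every $\beta\in(0,1/2)$.

Theorem 2 fails at $\beta=1/2$. If $P=Q$ is half the biadjacency matrix of a $2n$-cycle, then $\operatorname{per}P=2e^{CW(P,Q)}$.

None of the proofs uses (1) or Schrijver's inequality.

## 2. Entropy, and the proof of Theorem 1

Identify matrices with edge weightings of a bipartite graph with sides $L,R$ of size $n$. For $y$ in the matching polytope, let $H(y)$ be the maximum entropy of a random matching with edge marginals $y$.

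We use standard facts about finite exponential families [WJ]. The function $H$ is continuous, and it is smooth on the relative interior of each face. There the maximizing law is proportional to $\prod_{e\in M}\lambda_e$ on the matchings of that face, where $\nabla H=-\log\lambda$. The Hessian of $H$ is minus the inverse of the covariance, both taken on the tangent space of the face.

Gibbs' variational inequality gives $\log\operatorname{per}P\ge H(Q)+\sum Q_e\log P_e$. Hence
$$\log\operatorname{per}P\ge CW(P,Q)+\Gamma(Q),\qquad \Gamma:=H-B,\tag{3}$$
and it suffices to bound $\Gamma$ from below.

The next proof compares a trace of the covariance with the dimension of a face. Entropy and face dimension are also related, for general graphs, in [O].

**Proof of Theorem 1.** Let $F(t)=\frac16\log(1+t/3)$. The function $\Gamma-F(W)$ vanishes at permutation matrices. It suffices to show that it has no other minimizer on $\Omega_n$.

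Suppose a minimizer $y$ lies in the relative interior of a face of dimension $d\ge1$. Let $E=\{e:0<y_e<1\}$, and let $V$ be the set of endpoints of these edges. The tangent space consists of the $z\in\mathbb R^E$ with zero sum at every vertex. The graph is bipartite, so $d\ge|E|-|V|+1$.

On this space define the quadratic forms
$$q(z)=-B''(z)=\sum_{e\in E}\frac{1-2y_e}{y_e(1-y_e)}z_e^2,\qquad N=q-F'(W)\,W''.$$
Let $\Sigma$ be the covariance of the maximizing law. The second-order condition at $y$ is
$$0\prec\Sigma^{-1}\preceq N+|F''(W)|\,W'\otimes W'.\tag{4}$$
Both $q$ and $W''$ are diagonal in the edge coordinates, and $\Sigma_{ee}=y_e(1-y_e)$. Therefore
$$\operatorname{tr}(\Sigma N)=\sum_{e\in E}(1-2y_e)+6WF'(W)\le d-1+\frac W{3+W}.\tag{5}$$

We next compare the derivatives of $W$ with $q$. Consider one row with entries $y_i\in(0,1)$, and write $t_i=z_i/y_i$. Let $q_0$ and $W_0$ be its contributions to $q$ and $W$. Put $\pi_{ij}=y_iy_j(1-y_i-y_j)$. Using $\sum y_i=1$ and $\sum y_it_i=0$, we have
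$$W_0=2\sum_{i<j}\pi_{ij},\qquad W_0'(z)=-6\sum_{i<j}\pi_{ij}(y_i-y_j)(t_i-t_j),$$
$$q_0(z)=\sum_l\frac{y_l}{1-y_l}\sum_{\substack{i<j\\ i,j\ne l}}y_iy_j(t_i-t_j)^2\ \ge\ \sum_{i<j}\pi_{ij}(t_i-t_j)^2 .$$
Cauchy–Schwarz gives $(W_0')^2\le18W_0q_0$.

The cube root of the third elementary symmetric polynomial is concave on the positive orthant [ML]. So $W_0''\le\frac23(W_0')^2/W_0\le12q_0$ for a row with at least three nonzero entries. For a row with two, $W_0$ vanishes on the whole face. Summing over rows gives $(W')^2\le18Wq$ and $W''\le12q$. Hence
$$N\succeq\frac{1+W}{3+W}\,q,\qquad |F''(W)|\,W'\otimes W'\preceq\rho N,\qquad\text{where }\rho=\frac{3W}{(3+W)(1+W)}.$$

By (4), $N$ is positive definite. The last term of (4) has rank at most one, so inverting (4) gives $\operatorname{tr}(\Sigma N)\ge d-1+1/(1+\rho)$. With (5), this forces $\rho W\ge3$. But $\rho W<3$, a contradiction. ∎

## 3. Correlations in the monomer–dimer model

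Let $G$ be a bipartite graph with edge weights $\lambda_e>0$ and vertex activities $\xi_v>0$. Set
$$Z(G)=\sum_{M}\ \prod_{e\in M}\lambda_e\prod_{v\text{ unmatched}}\xi_v .$$
The summands define a random matching, whose edge marginals we call $y_e$.

For a list $S$ of vertices let $\langle S\rangle=Z(G-S)/Z(G)$, taken to be $0$ if a vertex is repeated. Thus $u$ is unmatched with probability $p_u=\xi_u\langle u\rangle$. Define
$$\psi_{uv}=\frac{\langle uv\rangle}{\langle u\rangle\langle v\rangle}-1,\qquad \Phi(u,v)=|\psi_{uv}|,\qquad \kappa_{uvx}=\frac{\langle uvx\rangle}{\langle u\rangle\langle v\rangle\langle x\rangle}-1-\psi_{uv}-\psi_{ux}-\psi_{vx}.$$
In particular $\Phi(u,u)=1$.

We use two results of Heilmann and Lieb [HL]. First, $Z(G)\ne0$ whenever all activities have positive real part. Second, for $u\ne v$ there is a polynomial identity
$$Z(G-u)Z(G-v)-Z(G)Z(G-u-v)=\sum_{\gamma}\Big(\prod_{e\in\gamma}(-\lambda_e)\Big)Z(G-\gamma)^2,\tag{6}$$
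where $\gamma$ runs over the paths from $u$ to $v$, and $G-\gamma$ omits the vertices of $\gamma$.

**Lemma 4.**

(a) $\psi_{uv}\ge0$ for $u,v$ on opposite sides, and $\psi_{uv}\in[-1,0]$ for $u,v$ on the same side.

(b) $\kappa_{uvx}^2\le4\,\Phi(u,v)\Phi(u,x)\Phi(v,x)$ for $u\ne v$ and every $x$.

(c) The restriction of $\Phi$ to $L\times L$ is positive semidefinite.

(d) $\sum_xp_x\Phi(u,x)=1$ for every $u$.

*Proof.* Part (a) follows from (6), since all paths from $u$ to $v$ have the same parity.

(b) If $x\in\{u,v\}$, then $\kappa_{uvx}=-2\psi_{uv}$ and equality holds. Otherwise add $t/\langle x\rangle$ to $\xi_x$. The left side of (6) becomes a nonzero constant times
$$\psi_{uv}(1+t)^2+\kappa_{uvx}\,t(1+t)-\psi_{ux}\psi_{vx}\,t^2 .$$
By (6), this does not change sign for real $t$. So the quadratic form in $(1+t,t)$ is semidefinite, which gives (b).

(c) Let $z\in\mathbb R^L$, and let $t$ be nonreal. The numbers $1$ and $1+tz_u/\xi_u$ lie on a line that misses $0$. So some $\omega$ with $|\omega|=1$ rotates all of them into the open right half-plane. Multiplying the left activities by $\omega$ and the right activities by $\bar\omega$ changes $Z$ only by a phase. Hence $Z(\xi+tz)\ne0$.

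The polynomial $t\mapsto Z(\xi+tz)$ is therefore real-rooted, and its logarithm has nonpositive second derivative at $0$. Now use $-\partial_u\partial_v\log Z=\langle u\rangle\langle v\rangle\Phi(u,v)$ for $u,v\in L$.

(d) The numbers of unmatched vertices in $L$ and in $R$ differ by a constant. Take the covariance of this difference with the indicator that $u$ is unmatched, and use (a). ∎

For $e=uv$, let $\varphi_e$ be the value of $\Phi(u,v)$ in the graph $G-e$. Since $y_e=\lambda_e\langle uv\rangle$ and $Z(G-e)=(1-y_e)Z(G)$,
$$y_e(1-y_e)=\lambda_e\langle u\rangle\langle v\rangle(1+\varphi_e).\tag{7}$$

**Lemma 5.** Fix a vertex $x$ and put $f=\Phi(\cdot,x)$. There are numbers $f_a,f_a^+\ge0$, indexed by oriented edges, such that for every $a=(u\to v)$, with reversal $\bar a$,
$$f(u)=(1-y_a)f_{\bar a}+y_af_a^+,\tag{8}$$
$$\big|(1+\varphi_a)f_a^+-f_a-\varphi_af_{\bar a}\big|\le2\sqrt{\varphi_af_af_{\bar a}},\tag{9}$$
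and for every vertex $u$,
$$f(u)=\mathbf 1_{u=x}+\sum_{a\text{ out of }u}y_af_a^+.\tag{10}$$

*Proof.* Let $e=uv$, $y=y_e$ and $\varphi=\varphi_e$. Mark quantities in $G-e$ by $0$, and put
$$\alpha=\psi^0_{ux},\qquad\alpha'=\psi^0_{vx},\qquad\kappa=\kappa^0_{uvx},\qquad t=\frac{\alpha+\alpha'+\kappa}{1+\varphi},\qquad\mu=1+yt .$$
Splitting according to whether $e\in M$ gives, also when $x\in e$,
$$\langle x\rangle=\mu\langle x\rangle_0,\qquad\psi_{ux}=\frac{\alpha-yt}{\mu},\qquad \Pr(e\in M\mid x\text{ unmatched})-y=\frac{y(1-y)t}\mu .\tag{11}$$

Let $\epsilon_u=-1$ if $u$ is on the side of $x$, and $\epsilon_u=1$ otherwise. Define
$$f_a=|\alpha'|/\mu,\qquad f_{\bar a}=|\alpha|/\mu,\qquad f_a^+=\epsilon_u(\alpha-t)/\mu.$$
Then (8) is the second identity in (11). Also
$$(1+\varphi)f_a^+=f_a+\varphi f_{\bar a}-\epsilon_u\kappa/\mu.$$
Lemma 4(b) now gives (9), and (9) gives $f_a^+\ge0$.

By (8), $y(f_a^+-f(u))=-\epsilon_u\,y(1-y)t/\mu$. Summed over $e\ni u$, the left side of the third identity in (11) equals $-p_u\psi_{ux}-\mathbf 1_{u=x}$. Hence
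$$\sum_{a\text{ out of }u}y_a\big(f_a^+-f(u)\big)=p_uf(u)-\mathbf 1_{u=x}.$$
As $\sum_ay_a=1-p_u$, this is (10). ∎

For an edge with $y_e<1/2$, write
$$b_e=\frac{y_e}{1-y_e},\qquad g_e=\frac{y_e(1-y_e)}{1-2y_e}=\frac{b_e}{1-b_e^2},\qquad\text{so that}\quad g_e-y_e=g_eb_e .$$
The next lemma says that $\Phi$ is almost superharmonic for the conductances $g_e$.

**Lemma 6.** Let $\mathcal F$ be a set of edges with $y_e\le\beta<1/2$ and $\varphi_e\le\varepsilon^2$, where $\varepsilon$ is small in terms of $\beta$. Put $d_u=1+\sum_{e\in\mathcal F,\,e\ni u}(g_e-y_e)$. Then for all $u,x$,
$$(1+C_\beta\varepsilon)\,d_u\,\Phi(u,x)\ \ge\ \mathbf 1_{u=x}+\sum_{uv\in\mathcal F}g_{uv}\Phi(v,x).$$

*Proof.* Let $a=(u\to v)$ be an oriented edge of $\mathcal F$, and put $\Delta=\varepsilon(f(u)+f(v))$. By (8), $f_{\bar a}\le2f(u)$ and $f_a\le2f(v)$. By (9), $f_a^+=f_a+O(\Delta)$, and likewise for $\bar a$. Applying (8) at both ends gives
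$$f(v)-f(u)=(1-2y_a)(f_a-f_{\bar a})+O(\Delta).$$
Therefore
$$y_af_a^+=y_af(u)+y_a(1-y_a)(f_a^+-f_{\bar a})=y_af(u)+g_a\big(f(v)-f(u)\big)+O_\beta(y_a\Delta).$$
Substitute this into (10), drop the nonnegative terms from edges outside $\mathcal F$, and use $y_a\le g_a$. ∎

## 4. Proof of Theorem 2

In this section the positive constants $c,C$ and all implied constants depend only on $\beta$. They may change from line to line.

### 4.1 An exact formula for the gap

Let $G$ be the support graph of $Q$. For $0<\delta<1$, the point $y=(1-\delta)Q$ is interior to the matching polytope of $G$. Its maximum-entropy law is a monomer–dimer model with $\xi\equiv1$, in which every vertex is unmatched with probability $\delta$. Interpolation through such balanced models is used in [C2, DJ2].

We have
$$\frac{d}{d\delta}H(y)=\sum_eQ_e\log\lambda_e,\qquad \frac d{d\delta}\big[B(y)-2n\delta\log\delta\big]=\sum_eQ_e\log\frac{y_e(1-y_e)}{\delta^2}.$$
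Both differentiated functions vanish at $\delta=1$. So (7) gives
$$\Gamma(Q)=\int_0^1\sum_eQ_e\log\big(1+\varphi_e(\delta)\big)\,d\delta,\tag{12}$$
and the integrand is nonnegative.

**Proposition 7.** Let $Q$ be as in Theorem 2. Put $s=n\delta$ and $\eta=\max\{\delta\log s,\ s^{-1/100}\}$. There is $\eta_0=\eta_0(\beta)>0$ such that, whenever $\eta\le\eta_0$,
$$\sum_eQ_e\log(1+\varphi_e)\ge\frac{1-C\eta^c}{2\delta}.$$

To deduce Theorem 2, integrate over $\eta_0^{-100}/n\le\delta\le\eta_0/\log n$. On this range $\eta^c\le(\delta\log n)^c+(n\delta)^{-c/100}$, whose integral against $d\delta/\delta$ is bounded. Thus $\Gamma(Q)\ge\frac12\log(n/\log n)-C$. If the range is empty, then $n$ is bounded and $\Gamma\ge0$ suffices. Theorem 2 now follows from (3).

The proof of Proposition 7 has two parts. Positive semidefiniteness shows that the correlation between the ends of a moderately long random walk is typically at least about $1/(2s)$. Superharmonicity, in a graph with $e$ cut, then transfers this bound to $\varphi_e$.

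### 4.2 Setup

We may assume $\sum_eQ_e\log(1+\varphi_e)\le1/\delta=n/s$, since otherwise there is nothing to prove.

Put $\varepsilon=s^{-1/4}$. Call $e$ *good* if $Q_e\le\beta$ and $\varphi_e\le\varepsilon^2$, and *bad* otherwise. Since $\sqrt n\le n\varepsilon^2$,
$$\sum_{e\text{ good}}Q_e\varphi_e\le\frac{2n}s,\qquad\sum_{e\text{ bad}}Q_e\le3n\varepsilon^2.\tag{13}$$

Apply Lemma 6 to the good edges. Then
$$d_u=k_u+\sum_{\text{good }e\ni u}g_e\in[1,C],\qquad\text{where}\quad k_u=\delta+\sum_{\text{bad }e\ni u}y_e .$$
By (13), $\sum_uk_u\le Cn(\delta+\varepsilon^2)$.

Let $K(u,v)=g_{uv}/d_u$ on good edges, and $K(u,v)=0$ otherwise. This is a random walk, reversible with respect to $d$, which is killed at $u$ with probability $k_u/d_u$. Lemma 6 gives, entrywise,
$$K\Phi\le(1+C\varepsilon)\Phi.\tag{14}$$
Started uniformly in $L$ or in $R$, the walk is at a given vertex at a given time with probability at most $C/n$, by reversibility. Functions of the position of a killed walk are taken to be zero.

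Let $m=2\lceil C_0\log s\rceil$, with $C_0=C_0(\beta)$ fixed in the next lemma, and let $\ell=2\lceil m/\sqrt\eta\,\rceil$. Then
$$m(\delta+\varepsilon^{1/4})\le C\eta,\qquad\ell(\delta+\varepsilon)\le C\sqrt\eta,\qquad m/\ell\le\sqrt\eta.\tag{15}$$

### 4.3 An upper bound on correlations

Put $T_j=\frac1n\sum_{u,v}d_uK^j(u,v)\Phi(u,v)$.

**Lemma 8.** If $C_0$ is large enough, then $T_{m-1},T_m,T_{m+1}\le C/s$.

*Proof.* **Step 1: nonbacktracking walks.** Let $\gamma=(u_0,\dots,u_j)$ be a nonbacktracking walk along good oriented edges $a_1,\dots,a_j$. Put
$$D(\gamma)=\prod_ib_{a_i},\qquad \omega(\gamma)=(1-y_{a_1})(1-y_{a_j})D(\gamma)\quad(j\ge1).$$
Note that $D(\gamma)\le\rho^j$, where now $\rho=\beta/(1-\beta)<1$.

Appending an edge $a$ multiplies $\omega$ by $y_a/(1-y_{a_j})$, and these factors sum to at most $1$. The weight $\omega$ is also invariant under reversal. So the walks of length $j$ that end with $a$ have total weight at most $y_a$.

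For each walk use the notation of Lemma 5 with $x=u_0$. Let $t_0=0$ and
$$t_j=\sum_{|\gamma|=j}\omega(\gamma)f_{a_j},\qquad t_j^+=\sum_{|\gamma|=j}\omega(\gamma)f^+_{a_j}.$$
Equation (10) at $u_0$ gives $t_1^+=0$. Equations (8) and (10) at $u_j$ give
$$(1-y_{a_j})f_{a_j}\ge\sum_{a\text{ out of }u_j,\ a\ne\bar a_j}y_af_a^+.$$
Hence $t_{j+1}^+\le t_j$ for all $j\ge0$.

By (9) and Cauchy–Schwarz, $f_{\bar a}^+\le f_a+f_{\bar a}$. So (8) gives $f(v)\le f_a+y_af_{\bar a}\le f_a+b_af(u)$ for $a=(u\to v)$. Iterating,
$$f(u_j)\le D(\gamma)+\sum_{i=1}^j\rho^{j-i}f_{a_i}.\tag{16}$$

Inequality (9) also gives $\sqrt{f_a}\le\sqrt{(1+\varphi_a)f_a^+}+\sqrt{2\varphi_af(u)}$. Apply this to $a=a_{j+1}$, and use Minkowski's inequality, (16) and (13):
$$\sqrt{t_{j+1}}\le\sqrt{(1+\varepsilon^2)t_j}+C\Big(\rho^j\frac ns+\varepsilon^2\max_{i\le j}t_i\Big)^{1/2}.$$
Thus $M_j=\max_{i\le j}\sqrt{t_i}$ satisfies $M_{j+1}\le(1+C\varepsilon)M_j+C\rho^{j/2}\sqrt{n/s}$. Since $m\varepsilon\le1$,
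$$t_j\le Cn/s\qquad(j\le m).\tag{17}$$

**Step 2: the covering tree.** Lift the $K$-walk started at $x$ to the universal cover of the good subgraph. The vertices of this tree are the nonbacktracking walks $\gamma$ from $x$. Call the root $o$ and the lifted kernel $\tilde K$.

A finite set $U$ in the tree spans at most $|U|$ edges, so
$$\sum_{u\in U}k_u+\sum_{e\in\partial U}y_e\ge(1-2\beta)|U|.$$
For finitely supported $z$, apply this to the level sets of $z^2$ and use Cauchy–Schwarz, as in Cheeger's inequality. Since $g_e\ge y_e$,
$$\langle z,(I-\tilde K)z\rangle_d\ge\sum_uk_uz_u^2+\sum_{uv}y_{uv}(z_u-z_v)^2\ge\tfrac12(1-2\beta)^2\sum_uz_u^2 .$$
The tree is bipartite, so $\|\tilde K\|\le1-c$ on $\ell^2(d)$.

The formulas for $g_e$ give $D=\mathbf 1_o/d_o+\tilde KD$. Moreover $\tilde K^jD\to0$ pointwise, because $D$ vanishes at infinity and $\|\tilde K\|<1$. Hence $D(\gamma)=\sum_j\tilde K^j(\gamma,o)/d_o$. It follows that
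$$\sum_j\tilde K^j(o,\gamma)\le CD(\gamma),\qquad(\tilde K^jD)(o)\le C(1-c)^j.$$

Combine these bounds with (16), (17) and $D\le4\omega$. For $C_0$ large,
$$\sum_{m/2\le j<m}T_j\le C(1-c)^{m/2}+\frac Cn\sum_{j=1}^m\sum_{i=1}^j\rho^{j-i}t_i\le\frac{Cm}s.$$
So some $T_j$ in this range is at most $C/s$. By (14), $T_{j+1}\le(1+C\varepsilon)T_j$ for all $j$, and the lemma follows. ∎

### 4.4 A lower bound on correlations

By Lemma 4(c), there are unit vectors $\chi_u$ for $u\in L$ with $\chi_u\cdot\chi_v=\Phi(u,v)$. Put $\Psi_u=\sum_xK^\ell(u,x)\chi_x$, which makes sense because $\ell$ is even. Applying (14) $\ell$ times in each variable gives
$$\Phi(u,v)\ge(1-C\sqrt\eta)\,\Psi_u\cdot\Psi_v\qquad(u,v\in L).\tag{18}$$

**Lemma 9.** Let $(X_j)$ be the $K$-walk started uniformly in $L$.

(a) $\mathbb E\big[\,|\Psi_{X_m}-\Psi_{X_0}|^2;\ \text{alive at time }m\big]\le C\sqrt\eta/s$.

(b) There is $h:L\to[0,2]$ with $\sqrt s\,|\Psi_u|\ge h(u)$ for all $u$, and $\mathbb E\,h(X_0)^2\ge\frac12-C\sqrt\eta$.

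*Proof.* (a) For even $j$, let $U_j$ be the part of the sum $T_j$ with $u,v\in L$. The operator $K^2$ is a positive semidefinite contraction on $\ell^2(L,d)$. Apply the spectral theorem to each coordinate of $\chi$. This gives a positive measure $\nu$ on $[0,1]$ with $U_j=\int t^j\,d\nu$ for even $j$. The expectation in (a) is at most
$$2(U_{2\ell}-U_{2\ell+m})\le2U_m\max_{0\le t\le1}t^{2\ell-m}(1-t^m)\le\frac{2m}\ell\,T_m.$$
Now use Lemma 8 and (15).

(b) For every vertex $u$ put $\theta(u)=\delta\sum_{x\in L}\Phi(u,x)$. By Lemma 4(d),
$$1-\theta(u)=\delta\sum_{x\in R}\Phi(u,x),\qquad\sum_{u\in L\cup R}\theta(u)=n.$$
In particular $0\le\theta\le1$. Applying (14) to both $\theta$ and $1-\theta$ gives
$$|\theta-K\theta|(u)\le C\varepsilon+k_u.\tag{19}$$
Hence
$$\sum_{uv\text{ good}}g_{uv}\big(\theta(u)-\theta(v)\big)^2\le\langle\theta,(I-K)\theta\rangle_d\le Cn(\varepsilon+\delta)\le Cn\eta.$$
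By Cauchy–Schwarz and (13),
$$\sum_{u\in L}\theta(u)-\sum_{v\in R}\theta(v)=\sum_{u\in L,\,v\in R}Q_{uv}\big(\theta(u)-\theta(v)\big)=O(n\sqrt\eta).$$
So the mean $\bar\theta$ of $\theta$ over $L$ is $\frac12+O(\sqrt\eta)$.

The vector $\Theta=\delta\sum_{x\in L}\chi_x$ satisfies $\chi_u\cdot\Theta=\theta(u)$ and $|\Theta|^2=s\bar\theta$. Therefore
$$\sqrt s\,|\Psi_u|\ge h(u):=(K^\ell\theta)(u)\big/\sqrt{\bar\theta}\ \in[0,2].$$
Telescoping (19) over $\ell$ steps gives $\mathbb E(K^\ell\theta)(X_0)=\bar\theta+O(\ell(\varepsilon+\delta))$. By (15), $\mathbb E\,h(X_0)=2^{-1/2}+O(\sqrt\eta)$. Jensen's inequality finishes the proof. ∎

### 4.5 Cutting an edge

Fix a good edge $e=ww'$ with $w\in L$, and write $y,b,\varphi$ for $y_e,b_e,\varphi_e$. Let $G^*$ be $G-e$ with the activities of $w$ and $w'$ raised from $1$ to $1+y/\delta$.

A star marks quantities in $G^*$, and $0$ marks quantities in $G-e$. Since $\langle w\rangle_0=\langle w'\rangle_0=\delta/(1-y)$, each increase in activity equals $b/\langle w\rangle_0$.

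**Lemma 10.**

(a) $\Phi^*(w,w')\le(1-y)^2\varphi$.

(b) $\langle x\rangle^*=(1+O(\varepsilon))\delta$ for every vertex $x$.

(c) Let $x,x'\in L$, and suppose $\Phi\le\tau$ on $\{x,x'\}\times\{w,w'\}$, with $\tau$ sufficiently small. Then $\sqrt{\Phi^*(x,x')}=\sqrt{\Phi(x,x')}+O(\tau)$.

*Proof.* (a) The expression (6) for the pair $w,w'$ does not depend on their activities. Passing from $G-e$ to $G^*$ multiplies each of $Z(G-w)$ and $Z(G-w')$ by $1+b(1+\varphi)\ge1/(1-y)$.

(b) Use the notation from the proof of Lemma 5, with $(u,v)=(w,w')$. Expanding in the two activities, and using (11), gives
$$\frac{\langle x\rangle^*}{\langle x\rangle_0}=\frac{1+y(\alpha+\alpha')+y^2(\varphi+\kappa)}{1+y^2\varphi},\qquad\frac{\delta}{\langle x\rangle_0}=1+\frac{y(\alpha+\alpha'+\kappa)}{1+\varphi}.$$
One of $\alpha,\alpha'$ lies in $[-1,0]$, and the other, say $\alpha_+$, is nonnegative. So $J:=1+y(\alpha+\alpha')\ge\frac12+y\alpha_+$. By Lemma 4(b), $y|\kappa|\le2y\varepsilon\sqrt{\alpha_+}\le\varepsilon J$. Both displayed ratios are therefore $(1+O(\varepsilon))J$.

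(c) We may assume $x\ne x'$. Neither vertex is $w$, because $\tau<1$. In the notation of Lemma 5 for $x$, the numbers $f_a,f_{\bar a},f_a^+$ on $e$ are $O(\tau)$, by (8) and (9). Hence
$$|1-1/\mu|=y\,|f_{\bar a}-f_a^+|=O(\tau).$$
So $\alpha,\alpha'=O(\tau)$, and $\kappa=O(\tau)$ by Lemma 4(b). The same holds for $x'$.

In any of our graphs, deleting a vertex $z$ multiplies $\langle u\rangle$ by $1+\psi_{uz}$ and replaces $\psi_{uv}$ by
$$\frac{\psi_{uv}+\kappa_{uvz}-\psi_{uz}\psi_{vz}}{(1+\psi_{uz})(1+\psi_{vz})}.\tag{20}$$
First, (20) shows that $\psi_{xw'}$ and $\psi_{x'w'}$ are still $O(\tau)$ after $w$ is deleted from $G-e$.

Next put $\zeta=\Phi^0(x,x')\le1$, and apply (20) and Lemma 4(b) to the pair $x,x'$, once or twice. In each of the four graphs $G-e$, $G-w$, $G-w'$ and $G-w-w'$, we obtain
$$\langle x\rangle=(1+O(\tau))\langle x\rangle_0,\qquad\langle x'\rangle=(1+O(\tau))\langle x'\rangle_0,\qquad\psi_{xx'}=-\zeta+O(\tau\sqrt\zeta+\tau^2).$$

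In both $G$ and $G^*$, the joint law of the events that $x$ and $x'$ are unmatched is a mixture of the laws in these four graphs. By the law of total covariance, both $\Phi(x,x')$ and $\Phi^*(x,x')$ equal $\zeta+O(\tau\sqrt\zeta+\tau^2)$. Both square roots are therefore $\sqrt\zeta+O(\tau)$. ∎

**A walk in $G^*$.** By (7) and Lemma 10(b), every good edge $e'\ne e$ satisfies
$$y^*_{e'}(1-y^*_{e'})=(1+O(\varepsilon))(1+\varphi^*_{e'})\,y_{e'}(1-y_{e'}).$$
Since $\varphi^*_{e'}\ge0$ and $y_{e'}\le\beta$, this gives $y^*_{e'}\ge(1-C\varepsilon)y_{e'}$. Call such an edge *regular* if $y^*_{e'}\le(1+\sqrt\varepsilon)y_{e'}$, and *irregular* otherwise. On regular edges the same identity gives $\varphi^*_{e'}\le C\sqrt\varepsilon$.

Lemma 10(b) also gives $p^*_u=(1+O(\varepsilon))(\delta+y\mathbf 1_{u\in e})$. Thus
$$\sum_{e'\ni u,\ e'\ne e}(y^*_{e'}-y_{e'})\le C\varepsilon.$$
It follows that the irregular edges at $u$ have total $y$-weight at most
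$$r_u:=C\sqrt\varepsilon+\varepsilon^{-1/2}\sum_{\text{bad }e'\ni u}y_{e'}.$$
This bound does not depend on $e$, and $\sum_ur_u\le Cn\sqrt\varepsilon$ by (13).

Apply Lemma 6 to the regular edges of $G^*$, with $(1+2\beta)/4$ in place of $\beta$ and $C\varepsilon^{1/4}$ in place of $\varepsilon$. On these edges, $y^*$ and $g^*$ agree with $y$ and $g$ up to factors $1+O(\sqrt\varepsilon)$. So, for a large constant $C_1$, define
$$d^*_u=(1+C_1\varepsilon^{1/4})\big(d_u-(g_e-y)\mathbf 1_{u\in e}\big),\qquad K_*(u,v)=\frac{g_{uv}}{d_u^*}\,\mathbf 1_{uv\text{ regular}}.$$
Lemma 6 then gives $\Phi^*(\cdot,x)\ge\mathbf 1_x/d^*_x+K_*\Phi^*(\cdot,x)$. Iterating, and using the symmetry of $\Phi^*$, we get
$$\sum_{j\ge0}K_*^j(u,x)\le d_x^*\,\Phi^*(u,x),\tag{21}$$
$$\Phi^*(w,w')\ge\sum_{x,x'\in L}K_*^m(w,x)\,K_*^{m-1}(w',x')\,\Phi^*(x,x').\tag{22}$$

The kernel $K_*$ is substochastic. Its killing probability at $u$ is at most
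$$\frac{y\,\mathbf 1_{u\in e}}{d_u^*}+C(\varepsilon^{1/4}+k_u+r_u).\tag{23}$$

Start the $K_*$-walk at $w$ or $w'$. By (21) and Lemma 10(a), the first term of (23) contributes at most $y(1+\varphi)\le y+\varepsilon^2$ to its total probability of being killed. For the same reason, its expected number of visits to $\{w,w'\}$ is at most $C$. By Markov's inequality and the strong Markov property, it makes more than $N$ such visits with probability at most $Ce^{-cN}$.

### 4.6 Proof of Proposition 7

Choose $e=ww'$ with probability $Q_e/n$, and discard the outcome if $e$ is bad. Before discarding, $w$ is uniform in $L$ and $w'$ is uniform in $R$. Run an $m$-step walk $X$ from $w$ and an $(m-1)$-step walk $X'$ from $w'$. Write $\mathbb P$ when the walks use $K$, and $\mathbb P_*$ when they use $K_*$.

We have $K_*(u,v)\le K(u,v)$ for $u\notin e$, and $K_*(u,v)\le CK(u,v)$ for $u\in e$. Let $\mathcal A$ be an event that a specified one of the two walks begins with a path from some family, which may depend on $e$. Splitting by the number of visits to $\{w,w'\}$ gives $\mathbb P_*(\mathcal A)\le C^N\mathbb P(\mathcal A)+Ce^{-cN}$ for every $N$. Optimizing over $N$,
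$$\mathbb P_*(\mathcal A)\le C\,\mathbb P(\mathcal A)^c.\tag{24}$$

Call $x\in L$ *typical* for $e$ if
$$|\Psi_x-\Psi_w|\le\eta^{1/8}s^{-1/2},\qquad\Phi(x,w)\le s^{-3/4},\qquad\Phi(x,w')\le s^{-3/4}.$$
Under $\mathbb P$, each of the following events has probability at most $C\eta^{1/4}$, for either walk.

1. *The sum of $k_u+r_u$ along the walk exceeds $\sqrt\eta$.* Its expectation is at most $Cm(\delta+\sqrt\varepsilon)\le C\eta$, so Markov's inequality applies.

2. *The walk survives and ends at a vertex that is not typical.* For good $e$ we have $Q_e\le CK(w,w')$ and $Q_e\le CK(w',w)$. So each of $X$, $X'$, $(w,X')$ and $(w',X)$ has law at most $C$ times that of a $K$-walk started uniformly on one side. Their lengths are $m$, $m-1$, $m$ and $m+1$. Apply Markov's inequality, using Lemma 9(a) for the first condition and Lemma 8 for the other two.

By (24), these events have $\mathbb P_*$-probability at most $C\eta^c$. Until the first event occurs, the second term of (23) contributes at most $C(m\varepsilon^{1/4}+\sqrt\eta)\le C\sqrt\eta$ to the killing probability.

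Consequently, for each good $e$, each of the two $K_*$-walks survives and ends at a typical vertex with probability at least $1-y_e-\Delta_e$, where
$$\Delta_e\ge0,\qquad\frac1n\sum_{e\text{ good}}Q_e\Delta_e\le C\eta^c.\tag{25}$$

If $x,x'$ are typical, then Lemma 9(b) gives
$$\Psi_x\cdot\Psi_{x'}=\Big|\frac{\Psi_x+\Psi_{x'}}2\Big|^2-\Big|\frac{\Psi_x-\Psi_{x'}}2\Big|^2\ge\frac{h(w)^2-C\eta^{1/8}}s.$$
By (18), and Lemma 10(c) with $\tau=s^{-3/4}$, the same lower bound holds for $\Phi^*(x,x')$ with a larger $C$.

Keep only the typical pairs in (22), and use Lemma 10(a):
$$(1-y_e)^2\,s\varphi_e\ge(1-y_e-\Delta_e)_+^2\,\big(h(w)^2-C\eta^{1/8}\big)_+ .$$
Since $h\le2$ and $y_e<1/2$, this gives $s\varphi_e\ge h(w)^2-C\eta^{1/8}-C\Delta_e$. Average over the good edges, using (13), (25) and Lemma 9(b):
$$\frac sn\sum_{e\text{ good}}Q_e\varphi_e\ge\frac12-C\eta^c .$$
Finally, $\log(1+\varphi_e)\ge(1-\varepsilon^2)\varphi_e$ on good edges, and $s/n=\delta$. This proves Proposition 7, and with it Theorem 2. ∎

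## 5. Proof of Theorem 3

Constants now depend only on $k$, and we may assume that $n$ is large.

### 5.1 The lower bound

Let $A\in\Lambda(k,n)$. The function $t\mapsto(1-t)\log(1-t)$ is strictly convex and vanishes at $0$. Hence
$$CW(A,A/k)\ge n\log\sigma_k+c\,\#\{(i,j):A_{ij}\ge2\}.$$
If more than $\sqrt n$ entries are at least $2$, Theorem 1 gives $\operatorname{per}A\ge e^{c\sqrt n}\sigma_k^n$. Otherwise Theorem 2 applies with $\beta=1/3$.

### 5.2 The upper bound

We condition the random graph of [SV] to have logarithmic girth. The estimates use the switching method, as in [MWW].

Give each vertex $k$ half-edges, and pair the left half-edges with the right ones uniformly at random. The number $Y$ of perfect matchings has
$$\mathbb EY=k^{2n}\Big/\binom{kn}n=O(\sqrt n\,\sigma_k^n).$$
Let $h=\lfloor\frac16\log_kn\rfloor$, so that $k^{2h}\le n^{1/3}$. Call a cycle *short* if its length is at most $2h$, counting double edges as cycles of length $2$. Let $\mathcal G$ be the event that there is no short cycle. By symmetry,
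$$\mathbb E[Y\mid\mathcal G]=\mathbb EY\cdot\frac{\Pr'(\mathcal G)}{\Pr(\mathcal G)}.\tag{26}$$
Here $\Pr'$ is the planted model: $n$ pairs forming a perfect matching are *fixed*, and the remaining *free* pairs are uniformly random.

We treat the two models together. Let $N$ be the number of free pairs, so $N=kn$ or $N=(k-1)n$. List all possible short cycles, as sets of pairs, in order of nondecreasing length. Let $r(\gamma)\ge1$ be the number of free pairs in a cycle $\gamma$. Fix $\gamma$, and let $\mathcal N$ be the event that no cycle earlier in the list occurs.

**Claim 1.** Conditionally on $\mathcal N$, any given set $S$ of at most $2h+1$ free pairs occurs with probability at most $(1+O(n^{-1/2}))N^{-|S|}$.

*Proof.* Condition on $\mathcal N$ and on some of the pairs of $S$. Take an outcome containing the next pair $xy$ of $S$. Choose a free pair $x'y'\notin S$ of this outcome at distance more than $2h$ from $xy$. There are $N-O(n^{1/3})$ choices. Replace the two pairs by $xy'$ and $x'y$. The result determines both the original outcome and the choice.

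By the distance condition, a new short cycle must use both new pairs, together with an old path joining the ends of $xy$. The original outcome then contained a strictly shorter cycle through $xy$. If the new cycle preceded $\gamma$ in the list, so would this shorter one. Hence the result is still in $\mathcal N$.

The conditional probability of $xy$ is therefore at most $1/(N-O(n^{1/3}))$. Multiply over the pairs of $S$. ∎

By induction along the list, Claim 1 also shows that all the conditioning events have positive probability.

Call $\gamma$ *chordless* if every fixed pair with both ends in its vertex set $V(\gamma)$ belongs to $\gamma$.

**Claim 2.** If $\gamma$ is chordless, then conditionally on $\mathcal N$ it occurs with probability at least $(1-O(n^{-1/2}))N^{-r(\gamma)}$.

*Proof.* Call an outcome *clean* if it has no trail of length at most $2h+1$ that contains a free pair and has both ends in $V(\gamma)$.

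There are $O(h^2k^{2h}N^{t-1})$ possible such trails with $t$ free pairs. Indeed, choose the starting vertex, the outgoing half-edge at each step, and the partners of the free half-edges. The last free partner has only $O(h)$ choices, since it is at $V(\gamma)$ or one fixed pair away from it. By Claim 1, conditionally on $\mathcal N$ the outcome is clean with probability $1-O(n^{-1/2})$.

Take a clean outcome in $\mathcal N$. For each free pair $xy$ of $\gamma$, the outcome has pairs $xy'$ and $x'y$ with $x',y'$ outside $V(\gamma)$. Replace them by $xy$ and $x'y'$. The result contains $\gamma$, and each result arises from at most $N^{r(\gamma)}$ outcomes. It remains to show that $\gamma$ is the only new short cycle.

Remove the new pairs from a new short cycle. This leaves paths of old pairs, possibly trivial. At each end where the cycle continued through a half-edge $x'$ or $y'$, extend the path by the old pair of that half-edge. We obtain trails of the old outcome, of length at most $2h+1$, with both ends in $V(\gamma)$.

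The outcome was clean, so these trails contain no free pair. Thus no extension took place, and each path is trivial or a fixed pair of $\gamma$. The new cycle is therefore $\gamma$. ∎

**Counting cycles.** In the uniform model, the sum of $N^{-r(\gamma)}$ over cycles of length $2j$ is
$$\big(1+O(j^2/n)\big)\frac{(k-1)^{2j}}{2j}.$$

In the planted model, root each cycle at a left vertex and orient it, which can be done in $2j$ ways. Prescribe the $i$ pairwise nonadjacent positions of its fixed pairs. The chordless cycles with this pattern contribute
$$\frac{n!}{(n-2j+i)!}\cdot\frac{(k-1)^{2i}\big((k-1)(k-2)\big)^{2j-2i}}{\big((k-1)n\big)^{2j-i}}=\big(1+O(j^2/n)\big)(k-1)^i(k-2)^{2j-2i}.$$
The sum of $(k-1)^i(k-2)^{2j-2i}$ over all patterns is
$$\operatorname{tr}\begin{pmatrix}k-2&1\\k-1&0\end{pmatrix}^{2j}=(k-1)^{2j}+1.$$

In both models the total over $j\le h$ is $O(n^{1/3})$, so relative errors $O(n^{-1/2})$ contribute $o(1)$. Multiply the conditional probabilities along the list, using Claim 1 in the uniform model and Claim 2 in the planted model:
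$$\Pr(\mathcal G)\ge\exp\Big(-\sum_{j\le h}\frac{(k-1)^{2j}}{2j}-o(1)\Big),\qquad{\Pr}'(\mathcal G)\le\exp\Big(-\sum_{j\le h}\frac{(k-1)^{2j}+1}{2j}+o(1)\Big).$$

The ratio in (26) is thus $O(h^{-1/2})$. Some outcome in $\mathcal G$ therefore has $O(\sqrt{n/\log n}\,\sigma_k^n)$ perfect matchings. It has no double edges, so its biadjacency matrix is a $0/1$ matrix in $\Lambda(k,n)$. ∎

## References

[A] N. Anari, *Beyond the Bethe approximation of the permanent*, arXiv:2608.28031.

[AO] N. Anari, S. Oveis Gharan, *A generalization of permanent inequalities and applications in counting and optimization*, STOC 2017.

[AR] N. Anari, A. Rezaei, *A tight analysis of Bethe approximation for permanent*, SIAM J. Comput. 54 (2025).

[C1] P. Csikvári, *Lower matching conjecture, and a new proof of Schrijver's and Gurvits's theorems*, arXiv:1406.0766.

[C2] P. Csikvári, *Matchings in vertex-transitive bipartite graphs*, arXiv:1407.5409.

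[DJ1] D. Dong, V. Jain, *Optimal girth-dependent bounds for the Bethe approximation of the permanent*, arXiv:2609.02017.

[DJ2] D. Dong, V. Jain, *A deterministic $(1+\varepsilon)^n$ approximation for the permanent of a nonnegative matrix*, arXiv:2609.11049.

[G08] L. Gurvits, *Van der Waerden/Schrijver–Valiant like conjectures and stable (aka hyperbolic) homogeneous polynomials: one theorem for all*, Electron. J. Combin. 15 (2008).

[G11] L. Gurvits, *Unleashing the power of Schrijver's permanental inequality with the help of the Bethe approximation*, arXiv:1106.2844.

[HL] O. Heilmann, E. Lieb, *Theory of monomer-dimer systems*, Comm. Math. Phys. 25 (1972).

[KLM] S. Kudria, J. Luo, M. Majid, *Subexponential approximation of the permanent in deterministic polynomial time*, arXiv:2609.10516.

[L] M. Lelarge, *Counting matchings in irregular bipartite graphs and random lifts*, arXiv:1507.04739.

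[ML] M. Marcus, L. Lopes, *Inequalities for symmetric functions and Hermitian matrices*, Canad. J. Math. 9 (1957).

[MWW] B. McKay, N. Wormald, B. Wysocka, *Short cycles in random regular graphs*, Electron. J. Combin. 11 (2004).

[NP] I. Narang, W. Perkins, *Structural corrections to the Bethe approximation of the permanent*, arXiv:2608.31061.

[O] OpenAI, *Entropy and face dimension of the perfect-matching polytope*, preprint, 2026, github.com/openai/math.

[S] A. Schrijver, *Counting 1-factors in regular bipartite graphs*, J. Combin. Theory Ser. B 72 (1998).

[SV] A. Schrijver, W. G. Valiant, *On lower bounds for permanents*, Indag. Math. 42 (1980).

[V] M. Voorhoeve, *A lower bound for the permanents of certain (0,1)-matrices*, Indag. Math. 41 (1979).

[W] D. Woodruff et al., *Accelerating scientific research with Gemini: case studies and common techniques*, arXiv:2602.03837.

[WJ] M. Wainwright, M. Jordan, *Graphical models, exponential families, and variational inference*, Found. Trends Mach. Learn. 1 (2008).
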